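\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HS}{H_{S^1}}
\newcommand{\tors}{\operatorname{Tors}}

\begin{document}

\title[Circle actions on 5--manifolds]
{A short proof of Koll\'ar's theorem on circle actions on 5--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koll\'ar determined which compact, simply connected 5--manifolds carry a
circle action without fixed points. We give a short proof that does not
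use the theory of Seifert bundles over orbifolds. The obstructions, which
hold whenever the first homology vanishes, come from the Gysin sequence
in equivariant cohomology. The actions are obtained by gluing a few
explicit manifolds along orbits.
\end{abstract}

\maketitle

\tableofcontents

If the circle acts freely on a compact 5--manifold $L$ with $H_1(L)=0$,
then $H_2(L)$ has no torsion. This follows from the Gysin sequence,
because the quotient has no cohomology in degree 5. Once finite
stabilizers are allowed, torsion can occur, and Koll\'ar \cite{kollar}
found the exact restrictions on it. We show that these restrictions also
follow from the Gysin sequence, if the quotient is replaced by the
homotopy quotient. We then give a direct construction of the actions.

Actions are differentiable. Unless we say otherwise, 5--manifolds are
connected and have no boundary, and (co)homology has integer
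coefficients. The group of $m$th roots of unity is denoted by
$\mu_m\subset S^1$.

\begin{defn}\label{inv.defn}
Let $L$ be a compact 5--manifold with $H_1(L)=0$. Define $k$ and $c(q)$ by
$$
H_2(L)\cong \Z^k\oplus\bigoplus_q(\Z/q)^{c(q)},
$$
where $q$ runs through the prime powers. We view
$w_2(L)\in H^2(L,\Z/2)$ as a homomorphism $H_2(L)\to\Z/2$. The
{\it Barden invariant} $i(L)$ is $0$ if $w_2=0$, and $\infty$ if $w_2$ is
nonzero but kills the torsion. Otherwise it is the least $n$ such that
$w_2$ is nonzero on some element of order $2^n$.
\end{defn}

The results to be proved are Theorems 2 and 3 of \cite{kollar}.

\begin{thm}[Koll\'ar]\label{nec.thm}
Suppose that $S^1$ acts without fixed points on a compact 5--manifold $L$
with $H_1(L)=0$. Then
\begin{enumerate}
\item $\#\{a:c(p^a)>0\}\leq k+1$ for each prime $p$,
\item $i(L)$ is $0$, $1$ or $\infty$, and
\item $\#\{a:c(2^a)>0\}\leq k$ when $i(L)=\infty$.
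\end{enumerate}
\end{thm}

\begin{thm}[Koll\'ar]\label{suff.thm}
For a compact, simply connected 5--manifold, the conditions
(\ref{nec.thm}.1--3) are equivalent to the existence of a circle action
without fixed points.
\end{thm}

\begin{exmp}
Let $L$ be simply connected with
$H_2(L)=\Z^k\oplus(\Z/2)^2\oplus(\Z/4)^2$. For $i(L)=0$ or $1$, such an
action exists iff $k\geq 1$. For $i(L)=\infty$ it exists iff $k\geq 2$.
For $i(L)=2$ there is none.
\end{exmp}

\begin{say}\label{earlier.say}
The proof in \cite{kollar} treats $f:L\to L/S^1$ as a Seifert bundle over
an orbifold. It analyzes the singular points of the base, the sheaf
$R^1f_*\Z$ and the differentials of the Leray spectral sequence. It then
proves an existence theorem for Seifert bundles and a Hurwitz type
formula for $w_2$. The examples are found by adjusting the orbit
invariants and the Chern class, with a separate construction for
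nonorientable branch surfaces. The later computations of $H_2$ and $w_2$
in \cite{mrt, munoz} also work with the base orbifold. None of these
steps is needed here.

Several ideas of \cite{kollar} do remain. The description of the torsion
and the bound in (\ref{tors.cor}) are versions of
\cite[Prop.28, Cor.27]{kollar}, with a different proof. The role of
nonorientable surfaces and of the extremal case of this bound was found
in \cite[35, 38]{kollar}. From \cite[Sec.5]{kollar} we take the plan of
starting with lines of coprime multiplicities in $k+1$ copies of
$\C\PP^2$, using Zariski's theorem, and then adding handles to the lines.

The tools that we use instead are standard. Localization to the fixed set
of $\mu_p$ is Borel's method \cite{borel}; the groups involved are the
orbifold cohomology groups of $L/S^1$ in the sense of \cite{haefliger}.
Sums along circles appear, for instance, in \cite{ge-st}, and they are
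applied to free actions in \cite{duan, gg-r}. The spheres in
(\ref{sphere.const}) are generalized Brieskorn manifolds
\cite{hamm, randell}, and the manifold in (\ref{tori.lem}.2) is one of
those introduced by Dold \cite{dold}. We prove the properties of these
constructions that we need.
\end{say}

The proof of (\ref{nec.thm}) occupies Sections 1--3. The Gysin sequence
shows that $\HS^5(L)$ is isomorphic to the torsion of $H_2(L)$, and that
$\HS^6(L)$ is generated by $k+1$ elements. In these degrees the
$p$-primary part sees only the fixed set of $\mu_p$. Each component of
this set needs a generator in degree 6, and contributes cyclic groups of
only one order in degree 5. This gives (\ref{nec.thm}.1). The other two
conditions follow by restricting the equivariant $w_2$ to the fixed set
of $\mu_2$.

In Sections 4--5 we prove (\ref{suff.thm}). We glue $k+1$ homotopy
spheres along free orbits to get $\Z^k$, dividing one of them by $\pm1$
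if we want $i(L)=\infty$. Then we glue in mapping tori to get the
torsion. The result is identified by the following classification.

\begin{thm}\cite{smale, barden}\label{sb.thm}
Two compact, simply connected 5--manifolds with isomorphic $H_2$ and the
same Barden invariant are diffeomorphic. For such a manifold $L$ every
$c(q)$ is even, except that $c(2)$ may be odd when $i(L)=1$.
\end{thm}

Besides this, the slice theorem and textbook algebraic topology, we quote
only two results.

\begin{thm}\label{quoted.thm}\
\begin{enumerate}
\item \cite[Cor.7.2]{illman} A compact manifold with a differentiable
action of a compact Lie group $G$ has the structure of a finite $G$-CW
complex.
\item \cite[p.317]{zariski} The complement in $\C\PP^2$ of finitely many
distinct lines, no three of them concurrent, has abelian fundamental
group.
\end{enumerate}
\end{thm}

\section{Local structure of the action}

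In Sections 1--3, $L$ is a compact 5--manifold with $H_1(L)=0$ on which
$S^1$ acts without fixed points. Thus $L$ is orientable and all
stabilizers are finite. After dividing $S^1$ by the kernel of the action,
we may assume that the action is effective.

\begin{say}[Slices]\label{slice.say}
An orbit with stabilizer $\mu_n$ has an invariant neighborhood of the form
$S^1\times_{\mu_n}V$, where the {\it slice} $V$ is a 4--dimensional
orthogonal representation of $\mu_n$ \cite[VI.2]{bredon}. An element of
$\mu_n$ that acts trivially on $V$ fixes an open subset of $L$, hence all
of $L$. So $V$ is faithful. Since $S^1$ preserves the orientation of $L$,
the group $\mu_n$ preserves that of $V$. Therefore $V=V_1\oplus V_2$,
where $\mu_n$ acts on the planes $V_1,V_2$ by rotations.
\end{say}

\begin{lem}\label{comp.lem}
Let $p$ be a prime and $F$ a connected component of the fixed set
$L^{\mu_p}$. Then $F$ is either a single orbit or a compact 3--manifold.
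In the second case the following hold.
\begin{enumerate}
\item $D:=F/S^1$ is a closed surface. There is an integer $m$, divisible
by $p$, such that all but finitely many orbits in $F$ have stabilizer
$\mu_m$.
\item If $m\geq 3$ then $D$ is orientable, and $T_L|_F$ is equivariantly
the sum of a trivial line bundle and two oriented plane bundles.
\end{enumerate}
\end{lem}

Proof. Near one of its orbits, $F$ equals $S^1\times_{\mu_n}V^{\mu_p}$.
As $V$ is faithful, $V^{\mu_p}$ is either $0$ or one of the two planes,
say $V_1$. In the latter case $D$ is locally $V_1/\mu_n\cong\R^2$, and
the noncentral orbits of $S^1\times_{\mu_n}V_1$ all have the same
stabilizer, the kernel of the action on $V_1$. Since $F$ is compact and
connected, we get (1).

Choose an invariant metric and write $T_L|_F=\R\oplus\tau\oplus\nu$, where
$\R$ is tangent to the orbits, $\R\oplus\tau=T_F$, and $\nu$ is the normal
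bundle. A generator $g$ of $\mu_m$ acts on each fiber of $\nu$ as a
rotation of order $m$. If $m\geq 3$, the bases $(v,gv)$ with $v\neq 0$
orient $\nu$. The orientation of $L$ then orients $\tau$, and hence $D$.
\qed

\section{The equivariant cohomology groups}

\begin{defn}\label{borel.defn}
For an $S^1$-space $Y$ set $Y_B:=(Y\times S^\infty)/S^1$ and
$\HS^*(Y):=H^*(Y_B)$. Let $e\in\HS^2(Y)$ be the Euler class of the circle
bundle $Y\times S^\infty\to Y_B$. Its total space is homotopy equivalent
to $Y$, so the Gysin sequence reads
$$
\cdots\to\HS^{n-2}(Y)\stackrel{e}{\to}\HS^n(Y)\to H^n(Y)\to
\HS^{n-1}(Y)\stackrel{e}{\to}\cdots
\eqno{(\ref{borel.defn}.1)}
$$
For an orbit $Y=S^1/\mu_m$, the space $Y_B$ is the infinite lens space
$B\mu_m=S^\infty/\mu_m$, with cohomology ring $\Z[e]/(me)$. Thus for an
equivariant $d$-cell $\sigma=(S^1/\mu_m)\times(\mbox{$d$-ball})$ we have
$$
\HS^n(\sigma,\partial\sigma)=H^{n-d}(B\mu_m)=
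\begin{cases}
\Z & \mbox{if $n=d$,}\\
\Z/m & \mbox{if $n-d$ is even and positive,}\\
0 & \mbox{otherwise.}
\end{cases}
\eqno{(\ref{borel.defn}.2)}
$$
\end{defn}

By (\ref{quoted.thm}.1), $L$ is built from finitely many such cells, all
with $d\leq 4$. Those with $p\,|\,m$ form the subcomplex $L^{\mu_p}$.

\begin{lem}\label{local.lem}\
\begin{enumerate}
\item The projection $L_B\to L/S^1$ is an isomorphism on rational
cohomology.
\item For $n\geq 5$, the restriction $\HS^n(L)\to\HS^n(L^{\mu_p})$ is a
map of finite groups, and it is an isomorphism on the $p$-primary parts.
\end{enumerate}
\end{lem}

Proof. Attach the cells one at a time and use (\ref{borel.defn}.2). This
gives (1) by the five lemma. It also shows that, for $n\geq 5$, the two
groups in (2) are finite and $\HS^n(L,L^{\mu_p})$ is finite of order
prime to $p$. The exact sequence of the pair now gives (2). \qed

\begin{lem}\label{H5.lem}
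In the notation of (\ref{comp.lem}), $\HS^5(F)=0$ if $F$ is an orbit, and
$\HS^5(F)\cong H^1(D,\Z/m)$ if $\dim F=3$. The latter is a free
$\Z/m$-module.
\end{lem}

Proof. The case of an orbit is contained in (\ref{borel.defn}.2).
Otherwise let $F^0\subset F^1\subset F^2=F$ be the equivariant skeleta.
Both $\HS^5(F^0)$ and $\HS^5(F^2,F^1)$ vanish by (\ref{borel.defn}.2), so
$\HS^5(F)$ is the middle cohomology of
$$
\HS^4(F^0)\to\HS^5(F^1,F^0)\to\HS^6(F^2,F^1).
$$
The groups $\HS^d(F^d,F^{d-1})$ form the cellular cochain complex
$C^*(D)$, and multiplication by $e^2$ maps it onto the displayed complex.
By (\ref{comp.lem}.1), all 1--cells and 2--cells of $F$ have stabilizer
$\mu_m$. So the second arrow is the coboundary
$C^1(D,\Z/m)\to C^2(D,\Z/m)$, and the image of the first consists of the
mod $m$ reductions of the integral coboundaries. The middle cohomology is
therefore $H^1(D,\Z/m)$. It is free since, by (\ref{comp.lem}.2), either
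$m=2$ or $D$ is orientable. \qed

\begin{prop}\label{gysin.prop}\
\begin{enumerate}
\item $\HS^2(L)\cong\Z^{k+1}$ and $e^2:\HS^2(L)\to\HS^6(L)$ is surjective.
\item Pull back to $L$ and multiplication by $e$ give isomorphisms
$$
\tors H^3(L)\stackrel{\cong}{\longleftarrow}\HS^3(L)
\stackrel{\cong}{\longrightarrow}\HS^5(L).
$$
\end{enumerate}
\end{prop}

Proof. Write $E^n:=\HS^n(L)$. Since $H_1(L)=0$, we have $H^1(L)=H^4(L)=0$
and $H^2(L)\cong\Z^k$. Thus $E^1=0$, and (\ref{borel.defn}.1) breaks up
into the exact sequences
$$
\begin{array}{l}
0\to\Z\to E^2\to\Z^k\to 0,\\[.5ex]
0\to E^3\to H^3(L)\to E^2\stackrel{e}{\to}E^4\to 0,\\[.5ex]
0\to E^3\stackrel{e}{\to}E^5\to\Z\to E^4\stackrel{e}{\to}E^6\to 0.
\end{array}
$$
These give (1). By (\ref{local.lem}.2) the group $E^5$ is finite, so it
maps to zero in $\Z$, and $E^3\cong E^5$. Then $E^3$ is a finite subgroup
of $H^3(L)$ whose quotient embeds in the free group $E^2$. Hence it is
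the torsion subgroup. \qed

\medskip

Fix a prime $p$. Let $F_1,\dots,F_r$ be the components of $L^{\mu_p}$, and
let $D_j,m_j$ be as in (\ref{comp.lem}) when $\dim F_j=3$. A point
$x_j\in F_j$ gives a map $B\mu_p\to(F_j)_B$, $[s]\mapsto[x_j,s]$.
Together these induce
$$
\rho^n:\HS^n(L)\to\bigoplus_{j=1}^r\HS^n(F_j)\to
\bigoplus_{j=1}^rH^n(B\mu_p).
$$

\begin{cor}\label{tors.cor}\
\begin{enumerate}
\item The groups $\tors H_2(L)$ and
$\bigoplus_{\dim F_j=3}H^1(D_j,\Z/m_j)$ have isomorphic $p$-primary parts.
\item The map $\rho^2:\Z^{k+1}\to(\Z/p)^r$ is surjective. In particular
$r\leq k+1$.
\end{enumerate}
\end{cor}

Proof. We have $\tors H_2(L)\cong\tors H^3(L)\cong\HS^5(L)$, so (1)
follows from (\ref{local.lem}.2) and (\ref{H5.lem}).

Each map $\HS^6(F_j)\to H^6(B\mu_p)=\Z/p$ is onto, since $e^3$ generates
the target. So $\rho^6$ is onto by (\ref{local.lem}.2), and
$\rho^6\circ e^2=e^2\circ\rho^2$ is onto by (\ref{gysin.prop}.1). As
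$e^2:H^2(B\mu_p)\to H^6(B\mu_p)$ is bijective, $\rho^2$ is onto. \qed

\begin{say}[Proof of (\ref{nec.thm}.1)]\label{pf1.say}
By (\ref{H5.lem}) and (\ref{tors.cor}.1), if $c(p^a)>0$ then $p^a$ is the
exact power of $p$ in one of the $m_j$. Therefore
$$
\#\{a:c(p^a)>0\}\leq\#\{j:\dim F_j=3\}\leq r\leq k+1,
\eqno{(\ref{pf1.say}.1)}
$$
as required. \qed
\end{say}

\section{The equivariant Stiefel--Whitney class}

We keep the above notation, with $p=2$. Let $w\in\HS^2(L,\Z/2)$ be the
second Stiefel--Whitney class of the vector bundle $(T_L)_B\to L_B$. Its
pull back to $L$ is $w_2(L)$.

\begin{prop}\label{w2.prop}
Assume that $i(L)\neq 1$.
\begin{enumerate}
\item The class $w$ is the reduction of an integral class
$\tilde w\in\HS^2(L)$.
\item If $L^{\mu_2}$ has $k+1$ components of dimension 3, then $w_2(L)=0$.
\end{enumerate}
\end{prop}

Proof. Let $\beta_n:H^2(-,\Z/n)\to H^3(-)$ be the Bockstein map. For (1)
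we need $\beta_2w=0$. By assumption $w_2(L)$ vanishes on the summands
$\Z/2$ of $H_2(L)$, so it lifts to a homomorphism $v:H_2(L)\to\Z/4$. Then
$\beta_2w_2(L)=2\beta_4v$ is twice a torsion class. By
(\ref{gysin.prop}.2), it follows that
$$
e\cdot\beta_2w\in 2\,\HS^5(L).
$$
We claim that $e\cdot\beta_2w$ restricts to zero on each $F_j$. If $F_j$
is an orbit or $m_j=2$, this holds because $2\,\HS^5(F_j)=0$ by
(\ref{H5.lem}). If $m_j\geq 3$, then by (\ref{comp.lem}.2) the
restriction of $w$ is the reduction of the sum of two Euler classes, so
its Bockstein vanishes. This proves the claim. Since $e\cdot\beta_2w$ is
killed by 2, it is zero by (\ref{local.lem}.2). Thus $\beta_2w=0$ by
(\ref{gysin.prop}.2).

In case (2), we get from (\ref{tors.cor}.2) that $r=k+1$ and that the
kernel of $\rho^2:\Z^{k+1}\to(\Z/2)^{k+1}$ is exactly $2\,\HS^2(L)$. On
the tangent space at $x_j$, the element $-1\in S^1$ has eigenvalues
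$1,1,1,-1,-1$. So the pull back of $(T_L)_B$ to $B\mu_2=\R\PP^\infty$ has
total Stiefel--Whitney class $(1+\alpha)^2=1+\alpha^2$, where $\alpha$
generates $H^1(\R\PP^\infty,\Z/2)$. Hence
$$
\rho^2(\tilde w)=(1,\dots,1)=\rho^2(e),
$$
and $w$ is the reduction of $e$. But $e$ pulls back to zero on $L$ by
(\ref{borel.defn}.1). \qed

\begin{say}[Proof of (\ref{nec.thm}.2--3)]
If $i(L)\neq 1$ then, by (\ref{w2.prop}.1), $w_2(L)$ lifts to a
homomorphism $H_2(L)\to\Z$. So it kills the torsion and
$i(L)\in\{0,\infty\}$. If $i(L)=\infty$ then, by (\ref{w2.prop}.2), at
most $k$ of the $F_j$ have dimension 3. The first inequality of
(\ref{pf1.say}.1) now gives (\ref{nec.thm}.3). \qed
\end{say}

\section{Sums along orbits}

\begin{defn}\label{sum.defn}
Let $M$ and $N$ be compact, orientable 5--manifolds with fixed point free
circle actions. Suppose that the orbits $O\subset M$ and $O'\subset N$
have the same stabilizer $\mu_m$ and the same slice $V$. Remove open
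tubes around $O$ and $O'$, and identify the boundaries of the remaining
pieces $M^\circ$ and $N^\circ$, which are both
$S^1\times_{\mu_m}(\mbox{unit sphere of }V)$. We get a 5--manifold
$M\natural N$ with a fixed point free circle action. Since $\mu_m$ acts
through the connected group $SO(4)$, the common boundary is diffeomorphic
to $S^1\times S^3$.

We say that an orbit has {\it type $m$} if its stabilizer is $\mu_m$ and
its slice is $\R^2\oplus\C_\chi$, where $\mu_m$ acts trivially on $\R^2$
and by a faithful character $\chi$ on $\C_\chi$. The orbits of type 1 are
the free ones. Orbits of type $m$ come in 2--parameter families. So, if
the tubes are small, every type that occurs in $M$ or $N$ also occurs in
$M\natural N$.
\end{defn}

\begin{lem}\label{sum.lem}
Assume that $M$ is simply connected and that $O'$ generates $\pi_1(N)$.
Then $M\natural N$ is simply connected and
$$
H_2(M\natural N)\cong
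\begin{cases}
H_2(M)\oplus H_2(N) & \mbox{if $\pi_1(N)$ is infinite,}\\
H_2(M)\oplus H_2(N)\oplus\Z & \mbox{if $\pi_1(N)$ is finite.}
\end{cases}
$$
On the first two summands, $w_2(M\natural N)$ is given by $w_2(M)$ and
$w_2(N)$. Moreover, if $w_2(N)\in H^2(N,\Z/2)$ is nonzero, then so is
$w_2(M\natural N)$.
\end{lem}

Proof. An orbit has codimension 4, so removing it does not change
$\pi_1$, $H_2$ or $H^2(-,\Z/2)$. Van Kampen's theorem shows that
$\pi_1(M\natural N)=\pi_1(N)/\langle O'\rangle=1$. Since
$H_2(S^1\times S^3)=0$, the Mayer--Vietoris sequence is
$$
0\to H_2(M)\oplus H_2(N)\to H_2(M\natural N)\to\Z\to H_1(N)\to 0,
$$
which gives $H_2$. For the claims on $w_2$, restrict it to $M^\circ$ and
$N^\circ$. \qed

\medskip

The following pieces supply the torsion.

\begin{lem}\label{tori.lem}
Let $q\geq 2$ and let $\chi$ be a faithful character of $\mu_q$. There is
a compact, orientable 5--manifold $N$ with a fixed point free circle
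action such that $\pi_1(N)\cong\Z$ is generated by an orbit with
stabilizer $\mu_q$ and slice $\R^2\oplus\C_\chi$, and
\begin{enumerate}
\item $H_2(N)\cong(\Z/q)^2$, with $w_2$ vanishing on it.
\end{enumerate}
For $q=2$ we can arrange instead that
\begin{enumerate}\setcounter{enumi}{1}
\item $H_2(N)\cong\Z/2$, with $w_2$ nonzero on it.
\end{enumerate}
\end{lem}

Proof. Let $\mu_q=\langle g\rangle$ act on a closed, simply connected
4--manifold $W$, with a fixed point whose tangent representation is
$\R^2\oplus\C_\chi$. Set $N:=S^1\times_{\mu_q}W$. This is an orientable
bundle over the circle with fiber $W$, and the orbit of the fixed point
is a section. So this orbit generates $\pi_1(N)\cong\Z$. The Wang
sequence gives
$$
H_2(N)=H_2(W)/(g-1)H_2(W),
$$
and $w_2(N)$ restricts to $w_2(W)$.

For (2), take $W=\C\PP^2$ with complex conjugation. It acts by $-1$ on
$H_2(W)=\Z$, and $w_2(W)$ is nonzero on a line.

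For (1), start with the unit sphere $S^3\subset\R^2\oplus\C_\chi$. Let $P$
be the complement of $q$ small open balls that are permuted cyclically by
$g$. Write $P=(h\geq 0)$, where $h$ is an invariant function on $S^3$
with $0$ as a regular value, and set
$$
W:=\{(y,u)\in S^3\times\C:|u|^2=h(y)\},\qquad g(y,u):=(gy,u).
$$
This is a regular level set in a parallelizable manifold, so $w_2(W)=0$.
The points with $y\in\R^2$ are fixed, with tangent representation
$\R^2\oplus\C_\chi$. The halves $W_\pm:=(\pm\operatorname{Im}u\geq 0)$ are
equivariantly homotopy equivalent to $P$, and they meet along their
connected common boundary. As $P$ is simply connected, so is $W$. Folding
by $u\mapsto\bar u$ retracts $W$ equivariantly onto $W_+$. By excision
and Lefschetz duality we get isomorphisms of $\Z[\mu_q]$-modules
$$
H_2(W)\cong H_2(W_+)\oplus H_2(W_-,\partial W_-)\cong H_2(P)\oplus H^2(P).
$$
The $q$ boundary spheres generate $H_2(P)$, and the only relation is that
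their sum is zero. So $H_2(P)$ is isomorphic to
$R:=\Z[g]/(1+g+\cdots+g^{q-1})$. Its dual $H^2(P)$ is the augmentation
ideal $(g-1)\Z[\mu_q]$, which is also isomorphic to $R$. Since
$R/(g-1)R=\Z/q$, we obtain (1). \qed

\section{Circle actions with quotient $\C\PP^2$}

It remains to produce homotopy spheres with orbits of prescribed types.

\begin{const}\label{sphere.const}
Let $Q=\{m_1,\dots,m_n\}$ be a nonempty set of pairwise coprime positive
integers, with product $d$. Choose linear forms $\ell_1,\dots,\ell_n$ on
$\C^3$ that define distinct lines in $\C\PP^2$, no three concurrent. Set
$$
\Sigma=\Sigma(Q):=\bigl\{(x,z)\in\C^3\times\C^n:\ |x|^2=1,\
z_j^{m_j}=\ell_j(x)\mbox{ for all }j\bigr\},
$$
with the fixed point free circle action
$$
t\cdot(x,z):=\bigl(t^dx,\ t^{d/m_1}z_1,\dots,t^{d/m_n}z_n\bigr).
\eqno{(\ref{sphere.const}.1)}
$$
At any point of $\Sigma$ at most two of the $z_j$ vanish, and the
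corresponding $\ell_j$ are linearly independent. So the $n$ complex
equations have independent differentials. For real $t>0$, formula
(\ref{sphere.const}.1) preserves these equations and rescales $|x|$.
Hence all the equations are transversal and $\Sigma$ is smooth of
dimension 5. In the same way, each $(z_j=0)\subset\Sigma$ is a
submanifold of codimension 2.

The map $t\mapsto(t^{d/m_j})_j$ is an isomorphism
$\mu_d\cong\prod_j\mu_{m_j}$. Therefore the orbits are exactly the fibers
of $(x,z)\mapsto[x]$, so $\Sigma/S^1=\C\PP^2$ and $\Sigma$ is connected.
The stabilizer of $(x,z)$ has order $\prod_{j:z_j=0}m_j$. Thus $\Sigma$
has free orbits, and it has orbits of type $m_j$ for every $j$. For a
prime $p$, the set $\Sigma^{\mu_p}$ is empty if $p\nmid d$. If
$p\,|\,m_j$, it is the connected 3--manifold $(z_j=0)$, whose quotient is
the line $(\ell_j=0)$.
\end{const}

\begin{lem}\label{sphere.lem}\
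\begin{enumerate}
\item $\Sigma$ is simply connected and $H_2(\Sigma)=0$.
\item Assume that $d$ is odd, and let the circle $S^1/\mu_2$ act on
$\bar\Sigma=\bar\Sigma(Q):=\Sigma/\mu_2$. Then $\bar\Sigma$ is an
orientable manifold with orbits of every type $m_j$, and
$\pi_1(\bar\Sigma)=\Z/2$ is generated by a free orbit. Furthermore
$H_2(\bar\Sigma)=0$, and $w_2(\bar\Sigma)\in H^2(\bar\Sigma,\Z/2)$ is
nonzero.
\end{enumerate}
\end{lem}

Proof. Let $U\subset S^5$ be the set where no $\ell_j$ vanishes, and
$U'\subset\Sigma$ its preimage. The map
$x\mapsto(\ell_1(x)/|\ell_1(x)|,[x])$ identifies $U$ with the product of
a circle and the complement of the lines. So $\pi_1(U)$ is abelian by
(\ref{quoted.thm}.2). As $S^5$ is simply connected, $\pi_1(U)$ is then
generated by the meridians $\gamma_j$ of the spheres $(\ell_j=0)$. A loop
lifts to a loop in the covering $U'$ iff, for every $j$, the winding
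number of $\ell_j$ along it is divisible by $m_j$. Hence $\pi_1(U')$ is
generated by the lifts of the $\gamma_j^{m_j}$. These are meridians of the
submanifolds $(z_j=0)$, so they are trivial in $\pi_1(\Sigma)$. Since
$\Sigma\setminus U'$ has codimension 2, the map
$\pi_1(U')\to\pi_1(\Sigma)$ is onto. Thus $\pi_1(\Sigma)=1$.

Now Section 2 applies to $\Sigma$. By (\ref{local.lem}.1) and
(\ref{gysin.prop}.1), the rank of $H_2(\Sigma)$ is $b_2(\C\PP^2)-1=0$.
There is no torsion by (\ref{tors.cor}.1), because lines are 2--spheres.
This proves (1), and by duality $\Sigma$ is 4--connected.

If $d$ is odd, then $-1\in S^1$ acts freely, by $(x,z)\mapsto(-x,-z)$. A
stabilizer of odd order maps isomorphically to its image in $S^1/\mu_2$,
so the types of the orbits are unchanged. A free orbit of $\bar\Sigma$
lifts to a path joining two antipodal points, hence it generates
$\pi_1(\bar\Sigma)$. Since $\Sigma$ is 4--connected, the classifying map
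$\bar\Sigma\to\R\PP^\infty$ is an isomorphism on homology and cohomology
in degrees $\leq 4$. So $H_2(\bar\Sigma)=0$ and $\alpha^2\neq 0$, where
$\alpha=w_1(\lambda)$ and $\lambda$ is the real line bundle of the double
cover. The function $|x|^2-1$ is even and the $z_j^{m_j}-\ell_j(x)$ are
odd, hence
$$
T_{\bar\Sigma}\oplus\R\oplus\lambda^{\oplus 2n}\cong
\lambda^{\oplus(2n+6)}.
$$
The total Stiefel--Whitney class is therefore $(1+\alpha)^6$, and
$w_2(\bar\Sigma)=\alpha^2\neq 0$. \qed

\begin{say}[Proof of (\ref{suff.thm})]\label{final.say}
The conditions are necessary by (\ref{nec.thm}). Conversely, let $L$ be
simply connected and satisfy (\ref{nec.thm}.1--3).

By (\ref{nec.thm}.1), we can distribute the prime powers $q$ with
$c(q)>0$ among sets $Q_0,\dots,Q_k$ so that powers of the same prime go
to different sets. Add $1$ to each set, so that none is empty. We form a
manifold $M$ by taking sums along free orbits, as follows.
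\begin{enumerate}
\item If $i(L)\in\{0,1\}$, add $2$ to every $Q_j$ that has no even
element, and set
$$
M:=\Sigma(Q_0)\natural\cdots\natural\Sigma(Q_k).
$$
\item If $i(L)=\infty$, then $k\geq 1$, and by (\ref{nec.thm}.3) we may
keep the powers of 2 out of $Q_k$. Set
$$
M:=\Sigma(Q_0)\natural\cdots\natural\Sigma(Q_{k-1})\natural
\bar\Sigma(Q_k).
$$
\end{enumerate}
By (\ref{nec.thm}.2) there are no other cases. From (\ref{sum.lem}) and
(\ref{sphere.lem}) we see that $M$ is simply connected, that
$H_2(M)=\Z^k$, and that $w_2(M)\neq 0$ in case (2). In case (1), each of
the $k+1$ summands contributes a 3--dimensional component to $M^{\mu_2}$,
so $w_2(M)=0$ by (\ref{w2.prop}.2).

For every $q$ with $c(q)>0$, the manifold $M$ has orbits of type $q$.
Along such orbits attach, one after the other, $c(q)/2$ manifolds as in
(\ref{tori.lem}.1), choosing $\chi$ to match the slice. There is one
exception: if $i(L)=1$ and $q=2$, attach $c(2)\geq 1$ copies of
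(\ref{tori.lem}.2) instead. By (\ref{sb.thm}), the numbers $c(q)/2$ that
we use are integers.

The result $L'$ has a fixed point free circle action. By (\ref{sum.lem})
it is simply connected and $H_2(L')\cong H_2(L)$. If $i(L)=1$, then
$w_2(L')$ is nonzero on an element of order 2. Otherwise $w_2(L')$
vanishes on the torsion and equals $w_2(M)$ on $\Z^k$. In all cases
$i(L')=i(L)$, so $L'$ is diffeomorphic to $L$ by (\ref{sb.thm}). \qed
\end{say}

\begin{rem}
Adding a new odd prime to $Q_0$ creates a new stabilizer and does not
change the diffeomorphism type of $L'$. So we also recover the
observation of \cite{kollar} that each of these manifolds carries
infinitely many topologically inequivalent fixed point free circle
actions.
\end{rem}

\end{document}
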